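# Common Discounts: Coarse Price Discrimination with Many Goods and in Finite Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller posts one price per good and sorts customers into $L$ tiers, each paying a fixed multiple of the posted prices. Buyers have independent regular values and may want bundles. In thick markets with large stocks, charging the tiers $1,1/2,\dots,1/L$ of list price earns $L/(L+1)$ of optimal mechanism revenue, for any number of goods and any arrival order. A second list of discounts, also fixed in advance, loses only $(1+o(1))/(2L)$. To first order, this loss is unavoidable even with one good and tailored prices. We then drop both limits. Suppose there are $k$ units, each buyer wants one, and no buyer's departure costs more than an $\varepsilon$ share of optimal revenue. For all $k$, $L$ and $\varepsilon$, the worst-case ratio of personalized to $L$-tier revenue is $1+\Theta\big(\ln(2+k\min\{\varepsilon,1/L\})/L\big)$.

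## 1 Introduction

Sellers who discriminate usually do so with a few percentage discounts that apply to the whole catalogue. A membership tier receives the same reduction on every product, although products differ in price, scarcity and clientele. We ask how much revenue this practice gives up.

Jin and Li (2026b) study the question for a single good. They show that the best $L$ prices lose about a $1/(2L)$ share of optimal revenue in the worst case. Their prices are tailored to the market, and the seller serves higher prices first. The result is a limit in which buyers first become replaceable and stock then grows. They leave open what happens when buyers arrive in an order the seller does not control, and how much competition is needed relative to stock.

Our first theorem shows that, to first order, the same loss suffices for an entire catalogue. Goods may be substitutes or complements, and their number is unrestricted. The discounts are chosen before the market is known, and an adversary chooses the arrival order. If tier $\ell$ pays $1/\ell$ of list price, the seller can earn $L/(L+1)$ of optimal revenue. A refined list reduces the loss to $(1+o(1))/(2L)$. The theorem assumes large stocks and a thick market, meaning that each buyer is small or belongs to a large group.

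Our second theorem needs neither assumption. It determines the cost of a short price list, up to absolute constants, at every stock and every degree of competition. With $k$ units and no assumption on competition, a ratio of $1+\eta$ against personalized pricing takes $\Theta(\eta^{-1}\ln(2+\eta k))$ prices. With a single unit, $\Theta(1/\eta)$ prices are needed and suffice, however many buyers there are.

The difficulty with many goods is that one list must fit all of them. A buyer whose ideal price lies between two tiers is rounded down and consumes extra inventory. With one good, a random shift of the list halves this excess on average. With many goods, a shift that relieves one good can overload another, and no single shift need respect every stock. We instead hold the list fixed and choose item prices to minimize a nonconvex potential. Local optimality makes every good feasible. Global optimality, tested against a proportional cut in all prices, replaces the worst rounding error by its average.

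In finite markets demand is not concentrated, so we compare two random allocations directly. The extra sales created by rounding take randomly chosen units from the original allocation. Item prices are set high enough to pay for this displacement.

### 1.1 Related literature

The closest work is Jin and Li (2026b). We use their auxiliary market with budgets, their bound on demand at a reduced price, and their lower bound for one good. Averaging the rounding error over shifts is also their idea. The potential that makes averaging compatible with many stock constraints, and the finite-market comparison, are new here.

Earlier results concern one price. For one unit, its gap to the optimal auction is a constant (Alaei et al., 2019; Jin et al., 2019). For $k$ units, the gap is $\Theta(\log k)$ (Hartline and Roughgarden, 2009; Jin et al., 2022), and it tends to two when buyers are small and stock grows (Jin and Li, 2026a). Bergemann, Castro and Weintraub (2022) obtain a factor of two under concavity and common support.

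For many products, Gallego and Berbeglia (2021) study multiples of a common price vector without inventory constraints. Their bound is logarithmic in the spread of personalized prices, while ours does not depend on that spread. Cai and Daskalakis (2015) count the prices needed to sell to one unit-demand buyer. Huang (2026) studies welfare when each item has a few anonymous prices that rise as it sells.

With one tier, our auxiliary guarantee is the familiar factor of two for liquid welfare at market-clearing prices (Dobzinski and Paes Leme, 2014; see also Balseiro, Kroer and Kumar, 2023). Our potential modifies the dual of the Eisenberg–Gale program, which describes first-price pacing equilibria (Conitzer et al., 2022). Additive item prices are the bid prices of revenue management (Talluri and van Ryzin, 1998). Pricing a unit at its expected contribution follows Feldman, Gravin and Lucier (2015), and leaving slack against stockouts follows Hajiaghayi, Kleinberg and Sandholm (2007).

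## 2 Model

A seller holds $k_g\ge1$ units of each good $g$ in a finite set $G$. Write $k=\sum_g k_g$ and $\underline k=\min_g k_g$. There are finitely many buyers. Buyer $i$ has a known nonempty family $\mathcal A_i$ of *acceptable bundles*, each a nonempty set of at most $d$ goods. Receiving one unit of each good in any one of these bundles is worth $v_i\ge 0$ to her. For example, she may accept any of several hotel rooms ($d=1$) or any of several itineraries ($d>1$). With one good, this is the model of Jin and Li (2026b).

Values are private and independent, with known distributions $F_i$ of finite mean. Utility is quasilinear. Define
$$D_i(p)=\Pr(v_i\ge p),\qquad v_i(q)=\sup\{p:D_i(p)\ge q\},\qquad R_i(q)=q\,v_i(q),$$
with $R_i(0)=0$. Then $D_i(v_i(q))\ge q$. All distributions are *regular*: each $R_i$ is concave on $[0,1]$.

For nonnegative weights $W=(W_i)$, let $f(W)$ be the largest total weight of buyers who can be served together. Let $Y_i=\max\{R_i'(U_i),0\}$, with the $U_i$ independent and uniform on $(0,1)$. By Myerson (1981), the optimal revenue of Bayesian incentive compatible, individually rational mechanisms is $R^*=\mathbb E f(Y)$. The same formula holds after buyers are removed. We assume $R^*>0$.

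### 2.1 Price discrimination

For a vector $a\in\mathbb R_+^G$, write $a(S)=\sum_{g\in S}a_g$ and $\bar a_i=\min_{S\in\mathcal A_i}a(S)$.

**Definition 1 (Tariff).** An *$L$-tier tariff* consists of item prices $a$, a list $\mathcal M$ of at most $L$ positive multipliers, and an assignment fixed before values are drawn. Each buyer receives either no offer or a price $p_i=\mu_i\bar a_i$ with $\mu_i\in\mathcal M$. She *requests* service if $v_i\ge p_i$.

We consider two ways of serving requests.

*Deferred allocation.* The seller collects requests and fills the most valuable feasible set, delivering any acceptable bundles. Revenue is $\mathbb E f(W)$, where $W_i=p_i\mathbf 1\{v_i\ge p_i\}$. Let $\mathrm{LP}_L$ be the supremum over $L$-tier tariffs, and $\mathrm{LP}_\infty$ the supremum over arbitrary personalized prices. With one good, these are the quantities studied by Jin and Li.

*Immediate sales.* Each offer names one of the buyer's cheapest acceptable bundles. An adversary who sees all offers and values chooses the arrival order. A request is filled if the named bundle is in stock on arrival. Let $\mathrm{AO}(\mathcal M)$ be the supremum expected revenue of tariffs with list $\mathcal M$. Clearly
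$$\mathrm{AO}(\mathcal M)\le \mathrm{LP}_{|\mathcal M|}\le\mathrm{LP}_\infty\le R^*.$$

### 2.2 Large-market assumptions

Following Jin and Li (2026b), a market is *$\varepsilon$-large* if removing any one buyer lowers $R^*$ by at most $\varepsilon R^*$. Every market is $1$-large.

A *group* consists of all buyers with the same $F_i$ and $\mathcal A_i$. Let $k(i)$ be the total stock of the goods that appear in $i$'s acceptable bundles.

**Definition 2 (Thickness).** A market is *$\rho$-thick* if each buyer $i$ is either *replicated*, meaning that her group has at least $k(i)/\rho$ members, or *small*, meaning that $\max_qR_i(q)\le\rho R^*/k$.

Replication is the leading example of Jin and Li (2026b), and smallness is the assumption of Jin and Li (2026a). For one good, $\rho$-thickness is stronger than being $(\rho/k)$-large.

## 3 The Inventory Cost of Common Discounts

### 3.1 The auxiliary environment

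Keep the goods and acceptable bundles, but give buyer $i$ a budget $r_i>0$ and a known value $w_i>0$ per bundle. She may buy any quantity. Say that quantities $(z_i)$ *can be routed* if each $z_i$ can be split among $i$'s acceptable bundles without exceeding any stock. We assume that the quantities $r_i/w_i$ can be routed. Personalized prices then collect the total budget $B=\sum_i r_i$.

A *plan* for a list $\mathcal M$ specifies item prices $a$ and quantities $z_i\ge0$. Each buyer with $z_i>0$ has a positive price $p_i\in\bar a_i\mathcal M$ with $p_i\le w_i$ and $p_iz_i\le r_i$. The quantities must be routable through cheapest bundles. Buyers with the same $(r_i,w_i,\mathcal A_i)$ must receive the same quantity. The plan's revenue is $b=\sum_ip_iz_i$.

**Example 1 (Market clearing is not enough).** There are 19 units of one good, and the multipliers are $2$ and $1$. Two buyers have values $1.9$ and $1$ and budgets $19$ and $9$, so $B=28$. At item price $1$, the first buyer just misses the upper tier and takes all the stock. The market clears with revenue $19$. At item price $0.95$, she buys ten units in the upper tier. Rationing the other buyer to nine units gives revenue $27.55$.

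### 3.2 Revenue guarantees

The *harmonic list* is
$$\mathcal H_L=\{L/\ell:\ell=1,\dots,L\}.$$
Under it, tier $\ell$ pays $1/\ell$ of the list prices $La$.

The *refined list* is denser at the top. Put $\theta=(\ln(2L)/L)^{1/4}$, $J=\lceil\theta L\rceil$ and $M=L-J$. If $J\le L/2$, let
$$\mathcal G_L=\Big\{\frac Mj:j=1,\dots,M\Big\}\cup\Big\{\frac{2M}{2j-1}:j=1,\dots,J\Big\}.$$
Otherwise let $\mathcal G_L=\mathcal H_L$.

**Proposition 1 (Common discounts).** *In every auxiliary market, the supremum of $b/B$ over plans is at least $L/(L+1)$ for $\mathcal H_L$, and at least $1-(1+O(\theta))/(2L)$ for $\mathcal G_L$. The implied constant is absolute.*

### 3.3 Choosing item prices

Fix a list whose smallest multiplier is one. For $0<y\le1$, let $\chi(y)$ be the smallest reciprocal of a multiplier that is at least $y$. For $y>1$, put $\chi(y)=y$. If $y_i=\bar a_i/w_i\le1$, the highest tariff price that buyer $i$ accepts is $\bar a_i/\chi(y_i)$. The rounding error $\chi(y_i)-y_i$ measures her extra inventory per dollar, valued at item prices.

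We ration buyers smoothly as their base price approaches their value. For a parameter $\beta\ge1$, buyer $i$ spends the fraction $\sigma(y_i)$ of her budget, where
$$\sigma(y)=\max\{1-y^\beta,0\}.$$

**Lemma 1 (Averaging the rounding error).** *For each $\beta\ge1$ there is a plan with revenue $b=\sum_ir_i\sigma(y_i)$ such that, for every $T>0$,*
$$1-\frac bB\le e^{\beta T}\,\Omega_T^{\beta/(\beta+1)},\qquad 
\Omega_T:=\sum_i\frac{r_i}{B}\cdot\frac1T\int_{-T}^0\sigma(e^sy_i)\big(\chi(e^sy_i)-e^sy_i\big)\,ds .$$

*Proof.* Define
$$\Psi(a)=\sum_gk_ga_g+\sum_ir_i\,\Phi\Big(\frac{\bar a_i}{w_i}\Big),\qquad \Phi(y)=\int_y^\infty\sigma(u)\chi(u)\,\frac{du}u .$$
The function $\Phi$ is nonnegative and continuous, and it tends to infinity at zero. Thus $\Psi$ has a global minimizer $a$ on $\mathbb R_+^G$, and every $\bar a_i$ is positive there. Set
$$y_i=\frac{\bar a_i}{w_i},\qquad p_i=\frac{\bar a_i}{\chi(y_i)},\qquad z_i=\frac{\sigma(y_i)r_i}{p_i}.$$

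*Feasibility.* Take a direction $h\in\mathbb R_+^G$, and let $h_i^*$ be the least $h(S)$ among $i$'s cheapest bundles. The right derivative of $\bar a_i$ in this direction is $h_i^*$. The right derivative of $\Phi$ at $y$ is $-\sigma(y)\chi(y^+)/y\le-\sigma(y)\chi(y)/y$. Minimality therefore gives
$$\sum_iz_ih_i^*\le\sum_gk_gh_g .$$
The load vectors obtained by splitting each $z_i$ among cheapest bundles form a compact convex set. If none respected all stocks, a separating hyperplane would give an $h\ge0$ violating this inequality. Hence we have a plan.

*Revenue.* Since the quantities $r_i/w_i$ can be routed, $\sum_gk_ga_g\ge\sum_ir_iy_i$. Write $u_i=e^sy_i$. For almost every $s$,
$$\frac{d}{ds}\Psi(e^sa)\ge\sum_ir_i\big[u_i-\sigma(u_i)\chi(u_i)\big]
=\sum_ir_i\big[(1-\sigma(u_i))u_i-\sigma(u_i)(\chi(u_i)-u_i)\big].$$
Put $\hat y_i=\min\{y_i,1\}$. For $s\in[-T,0]$,
$$(1-\sigma(u_i))u_i\ge\min\{u_i,1\}^{\beta+1}\ge e^{-(\beta+1)T}\hat y_i^{\beta+1}.$$
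Global minimality gives $\Psi(a)\le\Psi(e^{-T}a)$. Integrating the derivative over $[-T,0]$ therefore yields
$$\sum_i\frac{r_i}B\,\hat y_i^{\beta+1}\le e^{(\beta+1)T}\Omega_T .$$
Finally, $1-b/B=\sum_i(r_i/B)\hat y_i^\beta$. Hölder's inequality bounds this by the left side above raised to the power $\beta/(\beta+1)$. ∎

*Proof of Proposition 1.* For $\mathcal H_L$, the rounding error is at most $1/L$. Letting $T\downarrow0$ in Lemma 1 gives
$$1-\frac bB\le\Big(\frac{b}{LB}\Big)^{\beta/(\beta+1)}.$$
As $\beta\to\infty$, every limit point $t$ of $b/B$ satisfies $1-t\le t/L$. Hence $t\ge L/(L+1)$.

If $J>L/2$, then $\theta>1/4$ and the second claim follows from the first. Suppose $J\le L/2$. We claim that, for $0<T\le1$ and every $y>0$,
$$\frac1T\int_{-T}^0\big(\chi(e^sy)-e^sy\big)\,ds\le\omega:=\frac1{2M}\Big(1+\frac1{JT}\Big).\tag{1}$$
For $y\le J/M$ this is immediate, because the reciprocal multipliers have spacing $1/(2M)$ on $(0,J/M]$.

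For $y>J/M$, use $\chi(u)-u\le\psi(Mu)/M$, where $\psi(t)=\lceil t\rceil-t$. The function $\psi-1/2$ has a primitive with values in $[0,1/8]$. Put $t_0=Mye^{-T}\ge J/e$. The second mean value theorem gives
$$\int_{-T}^0\psi(Mye^s)\,ds=\frac T2+\int_{t_0}^{My}\Big(\psi(t)-\frac12\Big)\frac{dt}t\le\frac T2+\frac{e}{8J},$$
which proves (1).

Choose $\beta=\ln(2L)/\theta$ and $T=\theta/\beta$. Then $JT\ge1/\theta$ and $\Omega_T\le\omega$. Also $\omega^{-1/(\beta+1)}\le(2L)^{1/\beta}=e^\theta$, since $\omega\ge1/(2L)$. Lemma 1 gives
$$1-\frac bB\le e^{2\theta}\omega\le\frac{e^{2\theta}(1+\theta)}{2(L-J)}=\frac{1+O(\theta)}{2L}.\qquad∎$$

## 4 Revenue Guarantees

We return to private values. Inventory risk under immediate sales is measured by
$$\zeta=\sqrt{\frac{2\ln(d\underline k)}{\underline k}}+\frac1{\underline k}.$$
This does not depend on the number of goods or buyers.

### 4.1 Many goods in large markets

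**Theorem 1 (The cost of common discounts).** *For every $L\ge1$ and every $\rho$-thick market,*
$$\frac{\mathrm{AO}(\mathcal H_L)}{R^*}\ge\frac L{L+1}-2\rho-\zeta,$$
$$\frac{\mathrm{AO}(\mathcal G_L)}{R^*}\ge1-\frac{1+O\big((\ln(2L)/L)^{1/4}\big)}{2L}-2\rho-\zeta .$$

Section 7.1 shows that $L/(L+1)$ is exact for the harmonic list. It also shows, from the examples of Jin and Li, that no $L$-tier tariff can guarantee more than $1-1/(2L)$ as $\rho,\zeta\to0$. That bound holds with one good, tailored multipliers and deferred allocation. The optimal loss is therefore $(1+o(1))/(2L)$. To first order, the seller pays nothing for using the same discounts on all goods, fixing them in advance, or giving up control of arrivals.

| $L$ | Harmonic list: any goods, any order | Jin and Li: one good, tailored prices | Upper bound $1-1/(2L)$ |
|---|---|---|---|
| 1 | 50.0% | 50.0% | 50.0% |
| 3 | 75.0% | 80.0% | 83.3% |
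| 5 | 83.3% | 88.9% | 90.0% |
| 10 | 90.9% | 94.7% | 95.0% |

*Table 1. Limiting shares of optimal revenue.*

For one good, the same implementation answers the question of Jin and Li (2026b) on arrival order, under their own assumption. Let $C_L^\star$ be their sharp limiting ratio.

**Corollary 1 (Service priority is unnecessary).** *Consider an $\varepsilon$-large market with one good and $0<k\varepsilon\le1/319$. Some list $\mathcal M$ of $L$ multipliers satisfies*
$$\mathrm{AO}(\mathcal M)\ge\big(1-\zeta-4(k\varepsilon)^{1/3}\big)\,R^*/C_L^\star .$$

### 4.2 Finite markets

At small stocks, even personalized posted prices can fall short of $R^*$. The cost of limiting their number is therefore measured against $\mathrm{LP}_\infty$.

**Theorem 2 (The cost of coarse prices in finite markets).** *Let $k,L\ge1$ and $0<\varepsilon\le1$.*

*(i) Over all $\varepsilon$-large markets with $d=1$ and total stock $k$,*
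$$\sup\frac{\mathrm{LP}_\infty}{\mathrm{LP}_L}=1+\Theta\left(\frac{\ln\big(2+k\min\{\varepsilon,1/L\}\big)}L\right).$$
*The lower bound holds with a single good.*

*(ii) Every market with bundles of size at most $d$ satisfies*
$$\frac{\mathrm{LP}_\infty}{\mathrm{LP}_L}\le1+O\left(\frac{\ln(1+d+k/L)}L\right).$$

*All implied constants are absolute.*

Part (i) identifies how much competition coarse pricing needs. A fixed number of prices guarantees a constant share if and only if $k\varepsilon$ stays bounded. In that range the loss has order $1/L$ at every stock, including $k=1$. Beyond it, the number of prices needed grows only logarithmically in $k\varepsilon$.

## 5 Proof of the Large-Market Bound

### 5.1 Demand at a reduced price

The demand bound below appears in the proof of Lemma 3 of Jin and Li (2026b). The identities will be used in Section 6.

**Lemma 2 (Price cuts).** *Let $0<p'\le p$ and $0<q\le D_i(p)$. Put*
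$$q'=\frac{qp}{qp+(1-q)p'},\qquad \eta=q'p'\Big(\frac1{p'}-\frac1p\Big).$$
*Then $D_i(p')\ge q'$. Moreover, $q'-q=(1-q)\eta$ and $qp-q'p'=qp\,\eta$.*

*Proof.* The case $q=1$ is immediate. Otherwise $q\le q'<1$. Concavity, $R_i(q)\ge qp$ and $R_i(1)\ge0$ give
$$R_i(q')\ge\frac{1-q'}{1-q}\,qp=q'p'.$$
Thus $v_i(q')\ge p'$ and $D_i(p')\ge q'$. Both identities follow by substituting $qp=q'(qp+(1-q)p')$. ∎

### 5.2 Selling in any order

**Lemma 3 (Arrival order).** *Suppose each buyer independently draws either no offer or an offer consisting of a price and an acceptable bundle. Suppose the expected number of requests for each good $g$ is at most $k_g$. Let $V$ be the expected sum of the prices of all requests. Then one can fix, for each buyer, one of her possible offers or no offer so that immediate sales earn at least $\max\{1-\zeta,\,1/(4d)\}\,V$.*

*Proof.* Withdraw each offer independently with probability $\gamma$. Call a request *safe* if each good $g$ in its bundle is requested by fewer than $k_g$ other buyers. Safe requests are filled in every order.

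The number of other requests for $g$ is independent of the buyer's own offer and value. It is a sum of independent indicators with mean at most $(1-\gamma)k_g$. It reaches $k_g$ with probability at most $e^{-\gamma^2k_g/2}$ by Chernoff's bound, and at most $1-\gamma$ by Markov's inequality.

If $\zeta<1$, take $\gamma=\sqrt{2\ln(d\underline k)/\underline k}$. A union bound over the bundle shows that safe requests pay at least $(1-\gamma)(1-1/\underline k)V\ge(1-\zeta)V$ in expectation. Alternatively, $\gamma=1-1/(2d)$ gives $V/(4d)$. The revenue from safe requests does not depend on the order, so some fixed outcome of the offer lotteries attains its average. ∎

### 5.3 The reduction

Let $x_i$ be buyer $i$'s probability of service in an allocation attaining $f(Y)$ that serves only buyers with $Y_i>0$. These quantities can be routed. Since $R_i'$ is nonincreasing, buyer $i$ contributes at most $\int_0^{x_i}R_i'=R_i(x_i)$ to $R^*$. Now average the $x_i$ within each group. Routability is preserved, and concavity gives
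$$B:=\sum_iR_i(x_i)\ge R^*.$$
Omit buyers with $R_i(x_i)=0$. For the others, put $r_i=R_i(x_i)$ and $w_i=v_i(x_i)$. This is an auxiliary market with $r_i/w_i=x_i$.

Offering price $w_i$ with probability $x_i/D_i(w_i)$, and drawing the bundle from the routing, meets the hypothesis of Lemma 3 with $V=B$. Thus every market satisfies
$$R^*\le4d\cdot\mathrm{LP}_\infty .\tag{2}$$

*Proof of Theorem 1.* Take any plan for this auxiliary market, with revenue $b$. For $z_i>0$, Lemma 2 and $z_i\le r_i/p_i$ give
$$D_i(p_i)\ge\frac{r_i}{r_i+p_i}\ge\frac{z_i}{1+z_i}.$$
Randomize between offering $p_i$ and making no offer so that buyer $i$ requests with probability $z_i/(1+z_i)$. Draw her bundle from the plan's routing. Expected requests respect every stock, and their value is
$$V=\sum_i\frac{p_iz_i}{1+z_i}\ge b-\sum_ir_iz_i .$$

All members of a group have the same $z_i$, and together they receive at most $k(i)$. Hence $z_i\le\rho$ for replicated buyers, who contribute at most $\rho B$ to the last sum. Small buyers contribute at most $(\rho R^*/k)\sum_iz_i\le\rho B$. Therefore $V\ge b-2\rho B$.

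Lemma 3 gives a tariff whose immediate sales earn at least $(b/B-2\rho-\zeta)R^*$. Taking the supremum over plans and applying Proposition 1 proves both bounds. ∎

*Proof of Corollary 1.* We use the construction in Jin and Li (2026b, Sections 5.1 and 5.3, Appendices B.3–B.4). For the stated range of $k\varepsilon$, it assigns $L$ prices by independent lotteries and discards acceptances using independent coins. The retained acceptances have expected number at most $k$. Their expected value is at least
$$\big(1-(2+\sqrt2)(k\varepsilon)^{1/3}\big)R^*/C_L^\star .$$
The coins are independent of values, so they can be tossed first and used to withdraw offers. Lemma 3 then applies. ∎

## 6 Proof of the Finite-Market Bound

We prove the upper bounds of Theorem 2 together, taking $\varepsilon=1$ for part (ii). Put
$$\lambda=k\min\{\varepsilon,1/L\},\qquad \kappa=12d^2,\qquad h=2+8d\lambda,\qquad \Gamma=2+\ln(\kappa h).$$
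It suffices to prove
$$\frac{\mathrm{LP}_\infty}{\mathrm{LP}_L}\le1+\frac{42\,\Gamma}L .\tag{3}$$

Fix personalized prices $p$ with revenue $P=\mathbb Ef(W)\ge\mathrm{LP}_\infty/2$. By (2), $R^*\le8dP$. Write $q_i=D_i(p_i)$ and $r_i=p_iq_i$, and ignore buyers with no offer or with $r_i=0$.

For each realization of $W$, fix an optimal allocation that serves only requesting buyers. Let $x_i$ now denote the probability that $i$ is served in it, so that $P=\sum_ip_ix_i$.

### 6.1 Constructing item prices

Let $B_g(W)$ be the total payment of served buyers who use good $g$, divided by $k_g$. This is the average cost of evicting the holder of a uniformly random unit of $g$. Put $b_g=\mathbb EB_g(W)$. Then $\sum_gk_gb_g\le dP$.

**Lemma 4 (High prices are usually served).** *The set $H=\{i:p_i\ge2\bar b_i\}$ satisfies $\sum_{i\in H}r_i\le2P$.*

*Proof.* Fix $W_{-i}$ such that $i$ is not served when she requests. At both profiles $(p_i,W_{-i})$ and $(0,W_{-i})$, the chosen allocation omits $i$ and has value $f(p_i,W_{-i})$.

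For any $S\in\mathcal A_i$, we could free a random unit of each good in $S$ and serve $i$. This cannot raise the value above $f(p_i,W_{-i})$. Hence $\sum_{g\in S}B_g\ge p_i$ at both profiles.

Taking expectations, such $W_{-i}$ have probability at most $\bar b_i/p_i$. Thus $x_i\ge q_i/2$ for $i\in H$. Multiply by $p_i$ and sum. ∎

**Lemma 5 (Competition bounds individual revenue).** *Under the hypotheses of either part of Theorem 2, there is $c\in\mathbb R_+^G$ with $\sum_gk_gc_g\le R^*$ and $r_i\le\bar c_i+\varepsilon R^*$ for all $i$.*

*Proof.* If $\varepsilon=1$, take $c=0$. Otherwise $d=1$. Let $\delta_g(Y)$ be the fall in $f(Y)$ when one unit of $g$ is removed, and put $c_g=\mathbb E\delta_g(Y)$. Evicting the holder of a random unit shows that $\sum_gk_g\delta_g(Y)\le f(Y)$. This gives the first claim.

In an optimal assignment problem, a buyer and a unit are complements (Shapley, 1962): $\delta_g(Y_{-i})\le\delta_g(Y)$. For a good $g$ acceptable to $i$, reserving one unit for her when $U_i\le q_i$ gives
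$$f(Y)-f(Y_{-i})\ge\mathbf 1\{U_i\le q_i\}\big(Y_i-\delta_g(Y_{-i})\big).$$
Taking expectations and using independence yields $\varepsilon R^*\ge R_i(q_i)-q_ic_g\ge r_i-c_g$. ∎

Start from $a_g^0=b_g+c_g+P/k$. We add a congestion charge, using the standard potential for traffic equilibria (Beckmann, McGuire and Winsten, 1956). For each $i\in H$, choose a distribution $\pi_i$ on $\mathcal A_i$, and write
$$u_g=\sum_{i\in H}r_i\sum_{S\ni g}\pi_{iS}.$$
Choose these distributions to minimize $\sum_g\big(a_g^0u_g+du_g^2/(2k_g)\big)$. The tariff's item prices are
$$a_g=a_g^0+\frac{d\,u_g}{k_g}.$$
The first-order conditions say that each $\pi_i$ is supported on $i$'s cheapest bundles at prices $a$. Lemma 4 gives $\sum_gu_g\le2dP$, so
$$\sum_gk_ga_g\le dP+8dP+P+2d^2P\le\kappa P.\tag{4}$$

### 6.2 Choosing the multipliers

Assume for now that $L\ge20\Gamma$, and let $M=\lfloor L/(2\Gamma)\rfloor\ge10$.

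Give a tier of her own to each of the $\lceil L/2\rceil$ members of $H$ with the largest $r_i$, or to every member if there are fewer. These buyers keep their prices. Every other member of $H$ has $r_i\le4P/L$ by Lemma 4, and $r_i\le\bar a_i+8d\varepsilon P$ by Lemma 5. Since $\bar a_i\ge P/k$, these other members satisfy
$$\bar a_i+r_i\le h\,\bar a_i .\tag{5}$$

The remaining multipliers form an arithmetic, a geometric and a harmonic progression:
$$\Big\{\frac j{\kappa M}\Big\}_{1\le j\le M},\qquad\Big\{\frac{e^{j/M}}\kappa\Big\}_{1\le j\le M\ln(\kappa h)},\qquad\Big\{\frac{hM}j\Big\}_{1\le j\le M}.$$
There are at most $M\Gamma\le L/2$ of them, so at most $L$ tiers are used in total.

Round each remaining ratio $p_i/\bar a_i$ down to this list, obtaining a price $p_i'$. If no multiplier is small enough, make no offer and write $p_i'=0$. The rounding errors are as follows.

- *Low buyers* have $p_i/\bar a_i<1/\kappa$. For them, $p_i-p_i'\le\bar a_i/(\kappa M)$.
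- *Middle buyers* have $1/\kappa\le p_i/\bar a_i<h$. For them, $p_i-p_i'\le p_i/M$.
- *High buyers* have $p_i/\bar a_i\ge h$. They belong to $H$, and $1/p_i'-1/p_i\le1/(hM\bar a_i)$.

Withdraw offers at random so that low and middle buyers with $p_i'>0$ still request with probability $q_i$. High buyers request with the probability $q_i'$ of Lemma 2. Their parameters $\eta_i$ from that lemma satisfy
$$\eta_i\le\frac{r_i}{hM\bar a_i}.\tag{6}$$

### 6.3 Making room for additional sales

Couple new requests to old ones as follows. Every old request remains, at its rounded price. Each high buyer also tosses an independent coin with success probability $\eta_i$, and she requests if she did before or if her coin succeeds. Since $q_i'=q_i+(1-q_i)\eta_i$, the new requests have the correct joint distribution.

Start from the old allocation. Each buyer with a successful coin draws a bundle from $\pi_i$ and picks a uniformly random unit of each good in it. Evict the holders of all picked units. Serve such a buyer if she had no old request and nobody else picked any of her units. The result is a feasible allocation of the new requests. We bound its expected loss relative to $P$ in three parts.

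*Low and middle buyers.* A served buyer uses goods whose item prices sum to at least $\bar a_i$. Hence $\sum_ix_i\bar a_i\le\kappa P$ by (4). Rounding low buyers costs at most $P/M$. Rounding middle buyers also costs at most $P/M$.

*High buyers and evictions.* Rounding a high buyer's old sales costs at most $q_i(p_i-p_i')$. Ignoring collisions, her additional sales bring in $(q_i'-q_i)p_i'$. By Lemma 2, the difference is $r_i\eta_i$.

Her picks are independent of $W$, and she picks a cheapest bundle $S$. Her evictions thus cost at most $\eta_i\mathbb E\,b(S)\le\eta_i\bar a_i$. By (5), (6) and Lemma 4, these terms total at most
$$\sum_{i\text{ high}}\eta_i(r_i+\bar a_i)\le\sum_{i\in H}\frac{r_i}M\le\frac{2P}M .$$

*Collisions.* If $\pi_{jS}>0$ and $g\in S$, then $\bar a_j=a(S)\ge a_g$. By (6), a given unit of $g$ is picked by other buyers with probability at most
$$\frac1{k_g}\sum_{j\text{ high}}\eta_j\sum_{S\ni g}\pi_{jS}\le\frac{u_g}{k_g\,hMa_g}\le\frac1{dhM}.$$
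An additional sale therefore fails with probability at most $1/(hM)\le1/(2M)$. Since $(q_i'-q_i)p_i'\le r_i$, collisions cost at most $P/M$.

The total loss is at most $5P/M$. Some fixed outcome of the withdrawals attains the average revenue. Letting $P\to\mathrm{LP}_\infty$ gives $\mathrm{LP}_L\ge(1-5/M)\,\mathrm{LP}_\infty$. Thus, for $L\ge20\Gamma$,
$$\frac{\mathrm{LP}_\infty}{\mathrm{LP}_L}\le1+\frac{10}M\le\min\Big\{2,\ 1+\frac{22\Gamma}L\Big\}.$$

If $L<20\Gamma$, take $L'=\lceil20\Gamma\rceil\le21\Gamma$. The parameter $\Gamma$ is nonincreasing in the number of tiers, so $\mathrm{LP}_{L'}\ge\mathrm{LP}_\infty/2$. Keeping only the $L$ tiers that collect the most revenue gives $\mathrm{LP}_L\ge(L/L')\,\mathrm{LP}_{L'}$. The ratio is then at most $42\Gamma/L$. This proves (3). ∎

## 7 Markets Approaching the Bounds

All markets in this section have one good. A *premium buyer* with parameters $0<\tau<w$ has $D(p)=\min\{1,\tau/p\}$ for $p\le w$, and $D(p)=0$ above $w$. Her revenue curve $\min\{wq,\tau\}$ is concave, and she spends at most $\tau$ in expectation at any price. A *baseline buyer* has deterministic value one.

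### 7.1 Large markets

Jin and Li (2026b, Proposition 1 and Section 6) show that $C_L^\star\ge2L/(2L-1)$. They construct markets in which $\mathrm{LP}_\infty/\mathrm{LP}_L$ comes arbitrarily close to $C_L^\star$ for large $k$. These consist of arbitrarily large groups of premium buyers and $k+1$ identical deterministic buyers.

Adding deterministic buyers leaves $\mathrm{LP}_L$ unchanged, because only their $k$ highest accepted prices matter. The markets can therefore be made $\rho$-thick for any $\rho>0$. No limiting guarantee can exceed $1-1/(2L)$.

For the harmonic list, take many baseline buyers and $m$ premium buyers with $\tau=Lk/m$. Prices $w$ and $1$ earn at least $k+(w-1)(1-e^{-Lk/w})$, which tends to $(L+1)k$ as $w\to\infty$. A harmonic tariff with item price at most one charges at most $L$ per unit. With a higher item price, it sells only to premium buyers. In both cases it earns at most $Lk$, so $L/(L+1)$ is exact.

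### 7.2 Finite markets

We prove the lower bound in Theorem 2(i), again writing $\lambda=k\min\{\varepsilon,1/L\}$.

**Lemma 6 (A loss at every stock).** *For all $k,L\ge1$ and $\varepsilon>0$, some $\varepsilon$-large market has $\mathrm{LP}_\infty/\mathrm{LP}_L\ge1+1/(36L)$.*

*Proof.* Take $k+1$ baseline buyers. For each $j=1,\dots,2L$, add $m$ premium buyers with $w_j=(2L+1)/j$ and $\tau=k/(4Lm)$. Removing a baseline buyer costs nothing, removing a premium buyer costs at most $\tau$, and $R^*\ge k$. For large $m$, the market is $\varepsilon$-large and $\tau<1$.

Fix any assignment of $L$ prices. Its revenue is at most $k+2Lm\tau=3k/2$. Charge every baseline buyer one. Also charge one to each premium buyer of type $j$ who has no offer or a price outside $[1,w_j]$. These changes cannot lower revenue.

Now raise premium prices to $w_j$, one buyer at a time. Let $T\ge1$ be the $k$-th highest request of the other buyers. At price $p\in[1,w_j]$, the current buyer adds
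$$\tau\,\mathbb E\big[(1-T/p)_+\big]$$
to expected revenue. The expected number of other premium requests is at most $k/2$, so $T=1$ with probability at least $1/2$. Raising her price therefore gains at least $(\tau/2)(1/p-1/w_j)$.

At least $L$ of the $2L$ intervals $\big[\frac j{2L+1},\frac{j+1}{2L+1}\big)$ contain no reciprocal of an original price. Every buyer of those types has $1/p-1/w_j\ge1/(2L+1)$. The total gain is at least $k/(8(2L+1))$. Dividing by $3k/2$ proves the claim. ∎

**Lemma 7 (Many value scales).** *If $\lambda\ge2e^4$, some $\varepsilon$-large market has $\mathrm{LP}_\infty/\mathrm{LP}_L\ge1+\ln(\lambda/2)/(4L)$.*

*Proof.* We truncate the harmonic example of Hartline and Roughgarden (2009). Let $M=\lceil\max\{1/\varepsilon,L\}\rceil$ and $t=\ln(k/M)\ge\ln(\lambda/2)\ge4$. Take buyers $i=M+1,\dots,k$ with deterministic values $1/i$. Then
$$\mathrm{LP}_\infty=R^*\ge t-1/M\ge1.$$
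Every value is below $\varepsilon$, so the market is $\varepsilon$-large.

An optimal list uses prices $1/i_1,\dots,1/i_L$ with $M=i_0\le i_1\le\dots\le i_L\le k$. By concavity of $1-e^{-s}$, it earns at most
$$\sum_{\ell=1}^L\Big(1-\frac{i_{\ell-1}}{i_\ell}\Big)\le L\big(1-e^{-t/L}\big).$$
Using $s/(1-e^{-s})\ge1+s/2$, $M\ge L$ and $t\ge4$, the ratio is at least
$$\Big(1-\frac1{Lt}\Big)\Big(1+\frac t{2L}\Big)\ge1+\frac t{4L}.\qquad∎$$

If $\lambda<2e^4$, then $\ln(2+\lambda)<5$ and Lemma 6 applies. Otherwise $\ln(\lambda/2)\ge\frac12\ln(2+\lambda)$ and Lemma 7 applies. In both cases the worst-case ratio is at least $1+\ln(2+\lambda)/(180L)$. This completes the proof of Theorem 2.

## 8 Discussion

In thick markets, item prices can absorb the differences among goods. The discounts only need to describe how far a customer's ideal price lies above the item price of what she wants. This is why a list fixed in advance can serve a whole catalogue. The seller still uses her knowledge of demand to set item prices, assign tiers and decide who receives an offer.

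Several questions remain. With many goods, Theorem 1 is sharp to first order in $1/L$, but for fixed $L\ge2$ it does not determine the best guarantee. It also assumes thickness, and we do not know whether small removal losses alone suffice. Theorem 2 uses deferred allocation, and its dependence on bundle size may be improvable. Finally, each buyer's private information is a single number. Privately known tastes across goods would require a different argument.

## References

Alaei, S., Hartline, J., Niazadeh, R., Pountourakis, E., and Yuan, Y. (2019). Optimal auctions vs. anonymous pricing. *Games and Economic Behavior*, 118.

Balseiro, S., Kroer, C., and Kumar, R. (2023). Contextual standard auctions with budgets: Revenue equivalence and efficiency guarantees. *Management Science*, 69.

Beckmann, M., McGuire, C. B., and Winsten, C. B. (1956). *Studies in the Economics of Transportation*. Yale University Press.

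Bergemann, D., Castro, F., and Weintraub, G. (2022). Third-degree price discrimination versus uniform pricing. *Games and Economic Behavior*, 131.

Cai, Y., and Daskalakis, C. (2015). Extreme value theorems for optimal multidimensional pricing. *Games and Economic Behavior*, 92.

Conitzer, V., Kroer, C., Panigrahi, D., Schrijvers, O., Sodomka, E., Stier-Moses, N., and Wilkens, C. (2022). Pacing equilibrium in first-price auction markets. *Management Science*, 68.

Dobzinski, S., and Paes Leme, R. (2014). Efficiency guarantees in auctions with budgets. *ICALP*.

Feldman, M., Gravin, N., and Lucier, B. (2015). Combinatorial auctions via posted prices. *SODA*.

Gallego, G., and Berbeglia, G. (2021). Bounds and heuristics for multi-product personalized pricing. arXiv:2102.03038.

Hajiaghayi, M., Kleinberg, R., and Sandholm, T. (2007). Automated online mechanism design and prophet inequalities. *AAAI*.

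Hartline, J., and Roughgarden, T. (2009). Simple versus optimal mechanisms. *EC*.

Huang, Z. (2026). How many prices suffice? Pricing in multi-unit combinatorial prophet inequalities. arXiv:2611.35365.

Jin, Y., Jiang, S., Lu, P., and Zhang, H. (2022). Tight revenue gaps among multiunit mechanisms. *SIAM Journal on Computing*, 51.

Jin, Y., and Li, Y. (2026a). Anonymous pricing in large markets. arXiv:2601.16488.

Jin, Y., and Li, Y. (2026b). Coarse price discrimination. arXiv:2611.29933.

Jin, Y., Lu, P., Qi, Q., Tang, Z. G., and Xiao, T. (2019). Tight approximation ratio of anonymous pricing. *STOC*.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research*, 6.

Shapley, L. (1962). Complements and substitutes in the optimal assignment problem. *Naval Research Logistics Quarterly*, 9.

Talluri, K., and van Ryzin, G. (1998). An analysis of bid-price controls for network revenue management. *Management Science*, 44.
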